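\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\,d\!\operatorname{vol}}

\begin{document}

\noindent\textbf{\Large Singularity theorems for spacelike geodesics and the finite extent of space in cosmologies without symmetry}\\

\noindent\parbox{11cm}{\small Singularity theorems are proved for spacelike geodesics in spatially closed spacetimes with no symmetry. Hawking's hypotheses force the expansion $\theta$ to be integrable over the past of a Cauchy surface. It is shown that if $\theta\log^{\beta}\theta$ is integrable for some $\beta>1$, then the spacelike geodesics entering that past, a family of infinite Liouville measure, end at the singularity within one Hubble radius, apart from a set of finite measure. The same holds at every crushing singularity whose constant mean curvature slices have volume $O((\log\theta)^{-b})$ with $b>1/2$. No bound on shear or sectional curvature is assumed. Both exponents are sharp if the energy condition is imposed only in the normal direction, which is all that the estimates use. At such a crushing singularity, the volume of space is expressed by a count of the geodesics that join the big bang to itself. These are diameters of Fermi space slices, and in four dimensions their mean half-length is at most $1.54$ Hubble radii.}
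\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\noindent A freely falling observer has a natural notion of space at each instant: the Fermi space slice, swept out by the spacelike geodesics orthogonal to the observer's path. Klein and Randles \cite{KR}, following \cite{rindler, page, ellis}, proved that for comoving observers in a non inflationary Robertson-Walker universe these slices are finite. Each of the geodesics runs into the big bang, and its length $\rho$ satisfies
\begin{equation}\label{KRbound}
\rho\leq 1/H,
\end{equation}
where $H$ is the Hubble parameter. The analysis was extended to inflationary scale factors in \cite{K13, KRe}, and completeness in generalized Robertson-Walker spacetimes was studied in \cite{sanchez}. All of this work integrates the geodesic equations by means of a conserved momentum. Is the finite extent of space a product of symmetry, or a general feature of a big bang?\\

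\noindent For the finite extent of \emph{time}, the answer is Hawking's theorem \cite{HE}: under the strong energy condition, the right side of Eq.\eqref{KRbound} bounds the length of every timelike curve in the past of a Cauchy surface whose Hubble parameter is at least $H$. This says nothing about spacelike geodesics, since timelike, null and spacelike completeness are inequivalent \cite{geroch, BEE}. Nor does the proof adapt. Spacelike geodesics neither maximize nor minimize length, the energy conditions give no sign to the Ricci curvature along them, and they can reverse their direction in time. Later incompleteness theorems, for example \cite{BGV, GL, CM, GHS}, also concern causal geodesics. We know of no earlier theorem that derives spacelike incompleteness from an energy condition and scalar information about the expansion, in the absence of symmetry.\\

\noindent In this paper we prove two such theorems. Let $\Sigma$ be a compact Cauchy surface with positive mean curvature in a spacetime that obeys the strong energy condition (a cosmological constant is also allowed). The expansion $\theta$ of the geodesics normal to $\Sigma$ then automatically satisfies
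\begin{equation}\label{introL1}
\int_{I^{-}(\Sigma)}\theta\dv\leq|\Sigma|,
\end{equation}
where $|\Sigma|$ is the volume of $\Sigma$. We show that a logarithmic improvement of Eq.\eqref{introL1} carries Hawking's bound over to spacelike geodesics. If $\theta|\log\theta|^{\beta}$ is integrable for some $\beta>1$, then all the spacelike geodesics that enter the past of $\Sigma$, except for a set of finite Liouville measure, are incomplete and obey Eq.\eqref{KRbound}. The whole family has infinite measure. The normal geodesics are allowed to cross.\\

\noindent The second theorem concerns crushing singularities \cite{ES}, the standard model of an inhomogeneous big bang. Here the only further hypothesis is that space collapses at some very slow rate. It suffices that the slice of constant mean curvature $\theta$ have volume
\begin{equation}\label{introV}
V(\theta)=O\big((\log\theta)^{-b}\big)\quad\text{for some } b>\tfrac12 .
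\end{equation}
For comparison, $V$ decays as a power of $\theta$ in the Kasner, radiation-dominated and matter-dominated models. Even without Eq.\eqref{introV}, we show that almost every spacelike geodesic near a crushing singularity is recurrent, or escapes to the future, or hits the singularity at finite length.\\

\noindent Under Eq.\eqref{introV} we also obtain the identity
\begin{equation}\label{introcrofton}
b_{n}|\Sigma|=\mu(\mathcal A)-\mu(\mathcal B).
\end{equation}
Here $\Sigma$ is a slice of constant mean curvature, $b_n$ is the volume of the unit ball in $n$ space dimensions, and $\mu$ is the Liouville measure on geodesics. The family $\mathcal A$ consists of spacelike geodesics in the past of $\Sigma$ with both ends on the big bang, and $\mathcal B$ of those with both ends on $\Sigma$. Each member of $\mathcal A$ is a diameter of a Fermi space slice. For $n=3$ their mean half-length is at most $1.54/H$, whatever the rate of collapse.\\

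\noindent The idea is to replace the focusing of one geodesic by the conservation of phase volume. A spacelike geodesic heading into the past can turn back only where space is contracting in its direction of travel. By Liouville's theorem, the measure of the geodesics that turn back is at most a constant times the spacetime integral of the shear. That integral is controlled by the shear term of the Raychaudhuri equation, the term that Hawking's argument discards. The tools are classical: Santal\'o's formula \cite{santalo}, Hopf's separation of recurrent from wandering orbits \cite{aaronson}, semiconvexity of Lorentzian distance \cite{AGH}, and the lapse equation, used for volume estimates as in \cite{FM, lott}. Crofton formulas in spaces of constant curvature and indefinite signature appear in \cite{BFS, COW}.\\

\noindent Some hypothesis beyond Hawking's is needed for this method. We construct a decelerating universe with $V=o((\log\theta)^{-1/2})$ in which \emph{every} spacelike geodesic is complete. In that example the energy condition is verified only in the normal direction. We do not know whether the full strong energy condition makes the logarithmic hypotheses unnecessary.\\

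\noindent Sect. 2 introduces the measures on spacelike geodesics. Sect. 3 treats Hawking's setting and Sect. 4 crushing singularities. Sect. 5 contains Eq.\eqref{introcrofton} and the bounds on Fermi radii, including a sharp comparison with Robertson-Walker universes that needs no energy condition. Examples are given in Sect. 6 and concluding remarks in Sect. 7.

\section{Definitions and spacelike geodesics}

\noindent Throughout, $(\mathcal M,g)$ is a smooth, connected, globally hyperbolic spacetime of dimension $n+1\geq3$ with compact Cauchy surfaces. For a spacelike hypersurface with future unit normal $u$, we write $K(Y,Z)=g(\nabla_Yu,Z)$ for the second fundamental form, $\theta$ for its trace, and $\sigma$ for its trace-free part, the shear. The Hubble parameter is $H=\theta/n$. Our energy condition is that, for a constant $\kappa\geq0$,
\begin{equation}\label{EC}
\Ric(Y,Y)\geq-\kappa\quad\text{for all unit timelike }Y.
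\end{equation}
The strong energy condition is the case $\kappa=0$. For $\theta>\sqrt{n\kappa}$ let
\begin{equation}\label{T}
T(\theta)=\int_{\theta}^{\infty}\frac{dz}{z^{2}/n-\kappa}=\frac n\theta\int_1^\infty\frac{dz}{z^2-n\kappa/\theta^2}.
\end{equation}
Thus $\theta T(\theta)$ is non increasing and at least $n$. When $\kappa=0$, $T=1/H$ is the Hubble radius.\\

\noindent Let $\mathcal S$ be the bundle of unit spacelike vectors, $\gamma_v$ the geodesic with initial velocity $v\in\mathcal S$, and $\phi_sv=\gamma_v'(s)$ the (local) geodesic flow, with generator $X$. Relative to a future unit timelike vector $u$, write
\begin{equation}\label{rapidity}
v=\sinh\eta\;u+\cosh\eta\;\omega,
\end{equation}
where $\omega$ is a unit vector orthogonal to $u$. The Liouville measure
\begin{equation}\label{liouville}
dL=\cosh^{n-1}\!\eta\;d\eta\,d\omega\dv
\end{equation}
is independent of $u$ and invariant under the flow. Here $d\omega$ is the standard measure on $S^{n-1}$, of total mass $nb_n$.\\

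\noindent A hypersurface $\mathcal C\subset\mathcal S$ carries the flux measure $\mu=|\iota_X dL|$. The map $(v,s)\mapsto\phi_sv$, defined on an open subset of $\mathcal C\times\mathbb R$, pulls $dL$ back to $d\mu\,ds$. The area formula therefore gives, for Borel $F\geq0$,
\begin{equation}\label{santalo}
\int_{\mathcal C}\int F(v,s)\,ds\,d\mu(v)=\int_{\mathcal S}\;\sum_{(v,s):\,\phi_sv=w}F(v,s)\;dL(w).
\end{equation}
We use three standard facts.
\begin{enumerate}
\item[(L1)] Let $A\subset\mathcal C$, and let $I_v$, $v\in A$, be intervals such that $(v,s)\mapsto\phi_sv$ is injective for $s\in I_v$. Then $\int_A\int_{I_v}f(\phi_sv)\,ds\,d\mu\leq\int f\,dL$ for all $f\geq0$.
\item[(L2)] The orbits through a $\mu$-null subset of $\mathcal C$ form an $L$-null set. This applies to the set where $X$ is tangent to $\mathcal C$. Conversely, for $\mu$-almost every $v$, the orbit of $v$ meets a given $L$-null set only at a null set of times.
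\item[(L3)] An injective Borel map $v\mapsto\phi_{s(v)}v$ between subsets of hypersurfaces, transverse to the flow at both ends, preserves $\mu$.
\end{enumerate}
The first two follow from Eq.\eqref{santalo}. The third holds because such a map is pieced together from countably many local Poincar\'e maps, each of which preserves $\iota_XdL$.\\

\noindent For a smooth spacelike Cauchy surface $\Sigma$ with normal $u$, let $\mathcal C_\Sigma$ be the set of $v\in\mathcal S$ based on $\Sigma$ with $\eta<0$. These are the initial velocities of the geodesics that enter $U=I^-(\Sigma)$. With $r=\cosh\eta$,
\begin{equation}\label{fluxSigma}
d\mu=r^{n-1}dr\,d\omega\,dA,\qquad\mu\{r\leq R\}=b_n(R^n-1)|\Sigma| ,
\end{equation}
so $\mu(\mathcal C_\Sigma)=\infty$.

\begin{definition}\label{def}
A unit speed spacelike geodesic $\gamma:(0,\ell)\to U$ \emph{ends at the singularity} if $\ell<\infty$ and $\gamma(s)$ eventually leaves every compact subset of $\mathcal M$ as $s\to\ell$. We call $U$ \emph{spacelike singular} if, for every $\epsilon>0$, all $v\in\mathcal C_\Sigma$ outside a set of finite measure have the property that $\gamma_v$ ends at the singularity with length $\ell\leq\epsilon$.
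\end{definition}

\noindent If $U$ is spacelike singular, then $\mathcal M$ is spacelike geodesically incomplete. Moreover, by Eq.\eqref{fluxSigma}, the proportion of exceptional vectors among those with $r\leq R$ is $O(R^{-n})$. We close this section with two elementary lemmas. We write $x_-=\max(-x,0)$ and $x_+=\max(x,0)$.

\begin{lemma}\label{endpoint}
Let $\gamma:[0,\ell)\to\mathcal M$ be a unit speed spacelike geodesic with $\ell<\infty$ that accumulates at a point $q$ as $s\to\ell$. Suppose that unit timelike vectors $u(s)$ are given at $\gamma(s)$ for almost every $s$, that they lie in a compact subset of $T\mathcal M$ whenever $\gamma(s)$ is near $q$, and that $\int_0^\ell|g(\gamma',u)|\,ds<\infty$. Then $\gamma$ extends through $q$ as a geodesic.
\end{lemma}

\begin{proof}
By Eq.\eqref{rapidity}, the speed of $\gamma$ in an auxiliary Riemannian metric is at most $C(1+|g(\gamma',u)|)$ near $q$. The part of $\gamma$ in a neighborhood of $q$ thus has finite auxiliary length, and so $\gamma(s)\to q$. A geodesic with an endpoint is extendible \cite[Lemma 5.8]{oneill}.
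\end{proof}

\begin{lemma}\label{sphere}
If $\theta\geq0$, then $\int K(\omega,\omega)\,d\omega=b_n\theta$ and $\int K(\omega,\omega)_-\,d\omega\leq b_n|\sigma|$.
\end{lemma}

\begin{proof}
On the sphere, $\sigma(\omega,\omega)$ has mean zero and mean square $2|\sigma|^2/(n(n+2))$. This gives the first formula. Since $K(\omega,\omega)_-\leq\sigma(\omega,\omega)_-$, the second integral is at most $\frac12\int|\sigma(\omega,\omega)|\,d\omega$, which is at most $b_n|\sigma|$ by the Cauchy-Schwarz inequality.
\end{proof}

\section{Hawking's bound for spacelike geodesics}

\noindent In this section we assume Eq.\eqref{EC} and fix a smooth spacelike Cauchy surface $\Sigma$ on which $\theta\geq\theta_0>\sqrt{n\kappa}$. Let $d(q)$ be the Lorentzian distance from $q\in U$ to $\Sigma$. We recall the following from \cite[Sect. 2]{TG}. The function $d$ is continuous on $U\cup\Sigma$ and is realized by geodesics normal to $\Sigma$. The cut locus of $\Sigma$ is closed and has measure zero. Its complement in $U$ is the diffeomorphic image, under the normal exponential map, of a set $\{(x,\tau):x\in\Sigma,\ 0<\tau<c(x)\}$. On that complement $d=\tau$ is smooth, and $u=\nabla d$ is a future unit timelike geodesic field.\\

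\noindent Let $K,\theta,\sigma$ refer to the level sets of $d$, and write $d\!\vol=J\,d\tau\,dA$ with $J(x,0)=1$. Then
\begin{equation}\label{raych}
\partial_\tau J=-\theta J,\qquad\partial_\tau\theta=\frac{\theta^2}{n}+|\sigma|^2+\Ric(u,u).
\end{equation}
It follows that $\theta\geq\theta_0$, $0<J\leq1$, and
\begin{equation}\label{hawking}
\partial_\tau\theta\geq|\sigma|^2,\qquad d\leq T(\theta_0),\qquad\int_U\theta\dv\leq|\Sigma| .
\end{equation}
The middle inequality is Hawking's theorem. The next lemma, a standard fact (c.f. \cite{AGH}), will show that geodesics cannot be turned back at the cut locus.

\begin{lemma}\label{semiconvex}
Over each compact set $Q\subset U$, the field $u$ takes values in a compact subset of $T\mathcal M$. For every geodesic $\gamma$ in $U$, the function $f=d\circ\gamma$ is locally semiconvex, i.e., locally $f(s)+Cs^2$ is convex for some $C$.
\end{lemma}

\begin{proof}
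The maximizing normal segments from $\Sigma$ to points of $Q$ lie in the compact set $J^+(Q)\cap J^-(\Sigma)$, and their lengths are bounded away from zero. Every inextendible normal geodesic leaves that set, and $\Sigma$ is compact. By continuous dependence on initial data, the segments form a compact family, which proves the first statement.

For $q\in Q$, let $p$ be the point at a small fixed distance $\delta$ from $q$ along such a segment. For $q'$ near $q$, add $d(p)$ to the length of the short geodesic from $q'$ to $p$. The result is a smooth function of $q'$ that is at most $d(q')$, with equality at $q$. By compactness, its first and second derivatives at $q$ are bounded uniformly on $Q$. So $f$ has smooth lower support functions whose second derivatives are locally bounded below, and the second statement follows.
\end{proof}

\begin{theorem}\label{thmhawking}
Assume Eq.\eqref{EC}, let $\theta\geq\theta_0>\sqrt{n\kappa}$ on $\Sigma$, and suppose that for some $\beta>1$,
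\begin{equation}\label{LlogL}
\mathcal I\equiv\int_U\theta\Big(1+\log\frac{\theta}{\theta_0}\Big)^{\beta}J\dv<\infty .
\end{equation}
Then $U$ is spacelike singular. More precisely, for each $E>0$ there is a set $Z_E\subset\mathcal C_\Sigma$ with
\begin{equation}\label{ZE}
\mu(Z_E)\leq b_n(E+2)^n\sqrt{\frac{|\Sigma|\,\mathcal I}{\beta-1}}
\end{equation}
such that, for every $v\in\mathcal C_\Sigma\setminus Z_E$ with $|\sinh\eta|\geq E+1$, the geodesic $\gamma_v$ ends at the singularity and has length at most $T(\theta_0)/E$.
\end{theorem}

\begin{proof}
We first bound the shear. Put $\lambda(\theta)=\theta(1+\log(\theta/\theta_0))^\beta$, so that $\int_{\theta_0}^\infty d\theta/\lambda=1/(\beta-1)$. Along each normal geodesic, Eq.\eqref{hawking} gives
\begin{equation}
\Big(\int_0^{c}|\sigma|J\,d\tau\Big)^2\leq\int_0^{c}\frac{\partial_\tau\theta}{\lambda(\theta)}\,d\tau\int_0^{c}\lambda(\theta)J^2\,d\tau\leq\frac1{\beta-1}\int_0^{c}\lambda(\theta)J^2\,d\tau .
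\end{equation}
Take square roots, integrate over $\Sigma$, and apply the Cauchy-Schwarz inequality again. The result is
\begin{equation}\label{shear1}
\int_U|\sigma|\dv\leq\sqrt{\frac{|\Sigma|\,\mathcal I}{\beta-1}} .
\end{equation}

For $v\in\mathcal C_\Sigma$, let $(0,\ell(v))$ be the maximal interval on which $\gamma_v$ is defined and stays in $U$. The corresponding orbit segments are disjoint, because $v$ is recovered by following the flow backward to $\Sigma$. By (L2) we may discard a null set of $v$ and assume that $\gamma_v(s)$ is off the cut locus for almost every $s$. At such $s$ the function $f=d\circ\gamma_v$ is smooth. Since $\nabla_uu=0$, we have there
\begin{equation}\label{fprime}
f'=-\sinh\eta,\qquad f''=\cosh^2\!\eta\;K(\omega,\omega).
\end{equation}
Let $e$ be the right derivative of $f$. It is smooth near $s=0$. By Lemma \ref{semiconvex}, $e$ is right continuous, its jumps are upward, and its distributional derivative is a measure with nonnegative singular part.

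Let $Z_E$ consist of the discarded vectors, together with those $v$ for which $e(0)\geq E+1$ but $e(s)<E$ for some $s<\ell(v)$. For a vector of the latter kind, put
\[
s_1=\inf\{s:e(s)<E\},\qquad s_0=\sup\{s<s_1:e(s)\geq E+1\}.
\]
Right continuity gives $e(s_1)\leq E$, and the sign of the jumps gives $e(s_0)\geq E+1$. So $s_0<s_1$, and $E\leq e\leq E+1$ between these values. Dropping the singular part of the derivative of $e$, we get
\begin{equation}
1\leq e(s_0)-e(s_1)\leq\int_0^{\ell(v)}\mathbf 1_{\{E\leq-\sinh\eta\leq E+1\}}\cosh^2\!\eta\;K(\omega,\omega)_-\,ds .
\end{equation}
Integrate over $Z_E$ and use (L1), Eq.\eqref{liouville} and Lemma \ref{sphere}. With the substitution $z=-\sinh\eta$,
\begin{equation}
\mu(Z_E)\leq b_n\int_E^{E+1}(1+z^2)^{n/2}dz\int_U|\sigma|\dv .
\end{equation}
Together with Eq.\eqref{shear1}, this proves Eq.\eqref{ZE}.

If $v\notin Z_E$ and $e(0)\geq E+1$, then $Es\leq f(s)\leq T(\theta_0)$ for all $s<\ell(v)$. Hence $\ell(v)\leq T(\theta_0)/E$, and $\int|g(\gamma_v',u)|\,ds=\int e\,ds$ is finite. Since $f$ is increasing, any accumulation point of $\gamma_v$ as $s\to\ell(v)$ would lie in $U$. Lemmas \ref{endpoint} and \ref{semiconvex} would then extend $\gamma_v$ within $U$, contrary to maximality. So $\gamma_v$ ends at the singularity. Finally, the vectors with $|\sinh\eta|<E+1$ form a set of finite measure, and $E$ is arbitrary.
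\end{proof}

\begin{remark}\label{remhawking}
For $\kappa=0$ and $E=1$, the length bound is Eq.\eqref{KRbound}. Since $J\leq1$, Eq.\eqref{LlogL} holds if $\theta|\log\theta|^\beta$ is integrable, and in particular if $\theta\in L^p(U)$ for some $p>1$. It also holds if $J\leq C(1+\log(\theta/\theta_0))^{-b}$ with $b>1/2$. Indeed, for $1<\beta<2b$ we then have $\lambda(\theta)J^2\leq-C'J^{1-\beta/b}\partial_\tau J$, and $J^{1-\beta/b}$ is integrable over $0<J\leq1$.
\end{remark}

\section{Crushing singularities}

\noindent We say that $\mathcal M$ has a \emph{crushing singularity} in the past if there are spacelike Cauchy surfaces $S_k$ with $\min_{S_k}\theta\to\infty$, such that each compact set lies to the future of all but finitely many $S_k$. Assume this and Eq.\eqref{EC}. By a theorem of Gerhardt \cite[Theorem 0.1]{gerhardt}, a past end of $\mathcal M$ is then foliated by Cauchy surfaces $\Sigma_\theta$ of constant mean curvature $\theta$, for all large $\theta$, and $\theta$ is a smooth function with timelike gradient.\\

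\noindent Fix an interior leaf $\Sigma=\Sigma_{\theta_0}$ with $\theta_0>\sqrt{n\kappa}$, so that $U=\{\theta>\theta_0\}$. From now on $u,K,\sigma$ refer to this foliation. Let
\begin{equation}
V(\theta)=|\Sigma_\theta|,\qquad V_0=V(\theta_0),\qquad t=T(\theta),\qquad t_0=T(\theta_0).
\end{equation}
The time function $t$ takes the values $0<t<t_0$ on $U$ and tends to zero at the singularity. The lapse $N>0$, defined by $d\!\vol=N\,d\theta\,dA$, satisfies
\begin{equation}\label{lapse}
-\Delta N+\Big(|\sigma|^2+\frac{\theta^2}n+\Ric(u,u)\Big)N=1,\qquad V'=-\theta\int_{\Sigma_\theta}N\,dA .
\end{equation}
We measure the collapse of space by the integral
\begin{equation}\label{collapse}
\mathcal J=\int_0^\infty V(\theta_0e^y)\,\frac{dy}{\sqrt y},
\end{equation}
which is finite under Eq.\eqref{introV}.

\begin{lemma}\label{cmc}
Along a unit speed spacelike geodesic in $U$, $|dt/ds|\geq|\sinh\eta|$. In addition,
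\begin{gather}
\int_U\theta\dv=V_0-V(\infty),\qquad\vol(U)\leq\frac{V_0}{\theta_0},\qquad\int_{\Sigma_\theta}N|\sigma|^2dA\leq V(\theta),\label{cmc1}\\
\int_Ut|\sigma|\dv\leq t_0V_0,\qquad\int_U|\sigma|\dv\leq\mathcal J .\label{cmc2}
\end{gather}
\end{lemma}

\begin{proof}
At a maximum of $N$ on a leaf, Eqs.\eqref{lapse} and \eqref{EC} give $N(\theta^2/n-\kappa)\leq1$. The left side is the lapse of $t$, which proves the first claim. The first two statements in Eq.\eqref{cmc1} follow from the formula for $V'$, and the third by integrating the equation for $N$ over the leaf. Consequently
\begin{equation}
\int_{\Sigma_\theta}N|\sigma|\,dA\leq\Big(\int N|\sigma|^2dA\int N\,dA\Big)^{1/2}\leq\sqrt{V|V'|/\theta}.
\end{equation}
Since $t\leq t_0\theta_0/\theta$,
\begin{equation}
\Big(\int_Ut|\sigma|\dv\Big)^2\leq\int_{\theta_0}^\infty\frac{tV}{\theta}\,d\theta\int_{\theta_0}^\infty t|V'|\,d\theta\leq(t_0V_0)^2 .
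\end{equation}
For the last inequality, let $W(y)=V(\theta_0e^y)$. Integration by parts gives $\int_0^\infty\sqrt y\,|W'|\,dy\leq\mathcal J/2$, and so
\begin{equation}
\int_U|\sigma|\dv\leq\int_0^\infty\sqrt{W|W'|}\,dy\leq\mathcal J^{1/2}\Big(\int_0^\infty\sqrt y\,|W'|\,dy\Big)^{1/2}\leq\mathcal J .\qedhere
\end{equation}
\end{proof}

\noindent Let $\mathcal T$ be the hypersurface $\{\eta=0\}$ of $\mathcal S$ over $U$. Its elements are the vectors tangent to the leaves, which we call \emph{turning vectors}. Along a geodesic $\sinh\eta=-g(\gamma',u)$, so $X\eta=-K(\omega,\omega)$ on $\mathcal T$. The flux measure on $\mathcal T$ is therefore
\begin{equation}\label{fluxT}
d\mu=|K(\omega,\omega)|\,d\omega\dv .
\end{equation}
Let $\mathcal T^+$ and $\mathcal T^-$ be the subsets where $K(\omega,\omega)$ is positive and negative. They correspond to strict local maxima and minima of $t$ along geodesics. By (L2) we may, and do, discard all geodesics that meet the rest of $\mathcal T$. On the remaining ones, turning vectors are isolated, and maxima alternate with minima. For a bounded function $w\geq0$ on $U$, Lemma \ref{sphere} gives
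\begin{equation}\label{balance}
\int_{\mathcal T^-}w\,d\mu\leq b_n\int_Uw|\sigma|\dv,\qquad\int_{\mathcal T^+}w\,d\mu=\int_{\mathcal T^-}w\,d\mu+b_n\int_Uw\,\theta\dv .
\end{equation}

\noindent For $E>0$, let $\mathcal S_E$ be the set of vectors over $U$ with $|\sinh\eta|\leq E$. It has finite Liouville measure, because $\vol(U)<\infty$. By Lemma \ref{cmc}, the length of a geodesic $\gamma$ in $U$ satisfies
\begin{equation}\label{length}
\ell(\gamma)\leq\frac1E\operatorname{Var}(t\circ\gamma)+\int\mathbf 1_{\mathcal S_E}(\gamma')\,ds ,
\end{equation}
where $\operatorname{Var}$ denotes total variation.

\begin{remark}\label{ends}
Suppose that $\gamma$ is forward inextendible in $U$ and that the right side of Eq.\eqref{length} is finite. Then $\ell(\gamma)<\infty$ and $t\circ\gamma$ has a limit. If the limit is zero, $\gamma$ ends at the singularity. If it is positive, $\gamma$ stays in a compact slab. By Lemma \ref{endpoint} it then extends in $\mathcal M$, so it must reach $\Sigma$.
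\end{remark}

\noindent Call $v$ \emph{recurrent} if $\gamma_v$ is defined and remains in $U$ for all $s\geq0$, and $\phi_{s_j}v\to v$ for some sequence $s_j\to\infty$. Our next result needs no assumption on the collapse of volume.

\begin{theorem}\label{trichotomy}
Assume Eq.\eqref{EC} and a crushing singularity. For almost every unit spacelike vector $v$ over $U$, either $v$ is recurrent, or $\gamma_v$ reaches $\Sigma$, or $\gamma_v$ ends at the singularity.
\end{theorem}

\begin{proof}
Restrict the flow to $U$. For $B$ in a countable base of open subsets of $\mathcal S$ and $m\in\mathbb N$, let $\mathcal W$ be the set of $v\in B$ such that $\phi_sv\notin B$ for every $s\geq m$ at which the flow is defined. These countably many sets cover all non recurrent vectors. The times at which a given orbit lies in $\mathcal W$ form a set of diameter at most $m$. Invariance of $L$ and Eq.\eqref{santalo} therefore give
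\begin{equation}
\int_{\mathcal W}\int\mathbf 1_{\mathcal S_1}(\phi_sv)\,ds\,dL\leq mL(\mathcal S_1),\qquad
\int_{\mathcal W}\sum_{s:\,\phi_sv\in\mathcal T^+}t(\gamma_v(s))\;dL\leq m\int_{\mathcal T^+}t\,d\mu .
\end{equation}
The last integral is at most $2b_nt_0V_0$, by Eq.\eqref{balance} and Lemma \ref{cmc}. So for almost every $v\in\mathcal W$, the orbit spends finite time in $\mathcal S_1$, and the local maxima of $t\circ\gamma_v$ have a finite sum. The variation of $t\circ\gamma_v$ is at most $2t_0$ plus twice that sum. Remark \ref{ends} now applies.
\end{proof}

\begin{theorem}\label{thmcrushing}
Assume Eq.\eqref{EC}, a crushing singularity, and $\mathcal J<\infty$. Then $U$ is spacelike singular. For all $v\in\mathcal C_\Sigma$ outside a set of measure at most $b_n\mathcal J$, the geodesic $\gamma_v$ ends at the singularity, and $t$ decreases strictly to zero along it.
\end{theorem}

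\begin{proof}
If the geodesic of $v\in\mathcal C_\Sigma$ has a turning vector in $U$, then the first one lies in $\mathcal T^-$ and determines $v$. By (L3) and Eqs.\eqref{balance} and \eqref{cmc2}, such $v$ form a set of measure at most $\mu(\mathcal T^-)\leq b_n\mathcal J$.

Let $G$ be the complementary set. For $v\in G$, $t$ decreases strictly along $\gamma_v$, so its variation is at most $t_0$. If $\ell(v)$ is the length of $\gamma_v$ in $U$, then Eq.\eqref{length} and (L1) give
\begin{equation}
\int_G\big(\ell(v)-t_0/E\big)_+\,d\mu\leq L(\mathcal S_E)<\infty
\end{equation}
for every $E>0$. Thus $\ell(v)$ is finite for almost every $v\in G$, and $\gamma_v$ ends at the singularity by Lemma \ref{endpoint}, as in Remark \ref{ends}. Taking $E=2t_0/\epsilon$ shows that $\{v\in G:\ell(v)>\epsilon\}$ has finite measure.
\end{proof}

\noindent The following corollary gives other forms of the collapse hypothesis. The \emph{age} of an event is the supremum of the lengths of the timelike curves that end there. Part (b) is modeled on Lott's volume monotonicity for vacuum slices of nonpositive scalar curvature \cite{lott}.

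\begin{corollary}\label{criteria}
Assume Eq.\eqref{EC} and a crushing singularity. Then $U$ is spacelike singular in each of the following cases.
\begin{enumerate}
\item[(a)] The events of age less than $\epsilon$ have spacetime volume $O(\epsilon|\log\epsilon|^{-b})$ as $\epsilon\to0$, for some $b>2$.
\item[(b)] The Einstein tensor obeys the dominant energy condition, and the mean scalar curvature $\bar R$ of $\Sigma_\theta$ satisfies $\bar R\leq C(\theta^2+V^{-2/n})$ for some $C\geq0$. The bound on $\bar R$ is automatic when $n=2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The proof of Theorem \ref{thmcrushing} used $\mathcal J$ only to show that $\int_U|\sigma|\dv<\infty$. The lapse of $t$ is at most $1$, so events with $\theta>2^k$ have age less than $T(2^k)=O(2^{-k})$. By Eq.\eqref{cmc1}, the integral of $|\sigma|^2$ over $\{2^k<\theta<2^{k+1}\}$ is at most $2^kV_0$. The integral of $|\sigma|$ over this set is therefore $O(k^{-b/2})$, which is summable.

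(b) Let $\varrho$ be the value of the Einstein tensor on $(u,u)$, and $R$ the scalar curvature of the leaf. The dominant energy condition gives $\Ric(u,u)\leq2\varrho$, and the Gauss equation gives $2\varrho=R+\theta^2-|K|^2$. Divide the first of Eqs.\eqref{lapse} by $N$ and integrate:
\begin{equation}
V(\bar R+\theta^2)\geq\int\big(|K|^2+\Ric(u,u)\big)dA=\int\Big(\frac1N+\frac{|\nabla N|^2}{N^2}\Big)dA\geq\frac{V^2}{\int N\,dA}.
\end{equation}
Whenever $V\geq\theta^{-n}$, it follows that $-\theta V'/V\geq\alpha\equiv1/(2C+1)$. So $\theta^\alpha V$ is non increasing wherever it exceeds the decreasing function $\theta^{\alpha-n}$. Hence $V=O(\theta^{-\alpha})$ and $\mathcal J<\infty$. For $n=2$, the Gauss-Bonnet theorem gives $\bar R\leq8\pi/V$.
\end{proof}

\section{The proper radius of Fermi space slices}

\noindent We keep the setting of Theorem \ref{thmcrushing}. Consider the oriented spacelike geodesics that are inextendible in $U$ and have a finite, nonzero number of turning vectors. We measure a family of them by the flux measure of their first turning vectors. By (L3), any other choice of one turning vector on each geodesic gives the same result. Let $\mathcal A$ be the family that ends at the singularity in both directions, and $\mathcal B$ the family that reaches $\Sigma$ in both directions.\\

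\noindent At its latest point, a geodesic of $\mathcal A$ is orthogonal to $u$. It is therefore an entire diameter of the Fermi space slice of the observer with velocity $u$ at that point. Define
\begin{equation}
c_n=\int_0^{\sinh^{-1}1}(1-\sinh\eta)\cosh^{n-1}\!\eta\;d\eta .
\end{equation}
In particular, $c_3=\frac12(\sqrt2+\sinh^{-1}1)-\frac13(2\sqrt2-1)<0.54$.

\begin{theorem}\label{crofton}
Under the hypotheses of Theorem \ref{thmcrushing}, $\mathcal A$ and $\mathcal B$ have finite measure, and
\begin{equation}\label{count}
\mu(\mathcal A)-\mu(\mathcal B)=b_n|\Sigma| .
\end{equation}
The mean half-length of the geodesics in $\mathcal A$ satisfies
\begin{equation}\label{meanradius}
\frac1{\mu(\mathcal A)}\int_{\mathcal A}\frac\ell2\,d\mu\leq(1+c_n)\,T(\theta_0).
\end{equation}
For $n=3$ and $\kappa=0$, the right side is less than $1.54/H$, where $H$ is the Hubble parameter of $\Sigma$.
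\end{theorem}

\begin{proof}
Since $\mathcal J<\infty$, we have $V(\infty)=0$, and $\mu(\mathcal T)<\infty$ by Eq.\eqref{balance}. Let $P$ send a turning vector to the next one on its geodesic in $U$, when there is one. Then $P$ is injective, preserves $\mu$, and interchanges maxima and minima.

The orbits of $P$ that are infinite in just one direction form a null set. Indeed, the iterates of the set of their extreme elements are disjoint and have equal measure. Let $\mathcal T_\infty$ be the union of the orbits that are infinite in both directions. Then $P$ maps $\mathcal T_\infty\cap\mathcal T^+$ bijectively onto $\mathcal T_\infty\cap\mathcal T^-$, and lowers $t$ in doing so.

The finite orbits correspond to the geodesics considered above. Call their family $\mathcal F$. On each of them $t$ has finite variation, and by (L1) almost every one spends finite time in $\mathcal S_1$. By Remark \ref{ends}, an end adjacent to a maximum is at the singularity, and an end adjacent to a minimum is on $\Sigma$. For a function $w$ on $U$ and $\gamma\in\mathcal F$, let $D_w(\gamma)$ be the sum of $w$ over the maxima of $\gamma$ minus its sum over the minima. Eq.\eqref{balance} and (L3) give
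\begin{equation}\label{D}
\int_{\mathcal F}D_1\,d\mu=b_nV_0,\qquad\int_{\mathcal F}D_t\,d\mu\leq b_n\int_Ut\,\theta\dv\leq b_nt_0V_0 ,
\end{equation}
because $\mathcal T_\infty$ contributes zero to the difference of the integrals over $\mathcal T^+$ and $\mathcal T^-$ when $w=1$, and a nonnegative amount when $w=t$. Now $D_1$ equals $1$ on $\mathcal A$, $-1$ on $\mathcal B$, and $0$ on the rest of $\mathcal F$. This proves Eq.\eqref{count}.

On $\mathcal A$ we have $D_t=\frac12\operatorname{Var}(t\circ\gamma)$. Pairing each maximum with an adjacent minimum shows that $D_t\geq-t_0$ on $\mathcal B$ and $D_t\geq0$ on the rest of $\mathcal F$. Hence, by Eqs.\eqref{D} and \eqref{count},
\begin{equation}\label{var}
\frac12\int_{\mathcal A}\operatorname{Var}(t\circ\gamma)\,d\mu\leq b_nt_0V_0+t_0\mu(\mathcal B)=t_0\mu(\mathcal A).
\end{equation}
By Lemma \ref{cmc}, $\ell(\gamma)\leq\operatorname{Var}(t\circ\gamma)+\int(1-|\sinh\eta|)_+ds$. By (L1), the integral of the last term over $\mathcal A$ is at most
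\begin{equation}
2nb_nc_n\vol(U)\leq2c_n\frac n{\theta_0}\,b_nV_0\leq2c_nt_0\,\mu(\mathcal A).
\end{equation}
Combining this with Eq.\eqref{var} proves Eq.\eqref{meanradius}.
\end{proof}

\noindent If space expands in every direction, no geodesic turns back, and there is a sharp comparison that also covers past eternal inflation. For a Robertson-Walker scale factor $a(t)$, increasing on $(t_-,\infty)$, the proper radius found in \cite{KR, K13} may be written as
\begin{equation}\label{RWradius}
\rho_a(\tau)=\int_{t_-}^{\tau}\frac{a(t)\,dt}{\sqrt{a(\tau)^2-a(t)^2}} .
\end{equation}
In the next theorem $t$ is synchronous time, and neither Eq.\eqref{EC} nor a crushing singularity is assumed.

\begin{theorem}\label{comparison}
Let $g=-dt^2+h_t$ on $U=(t_-,t_+)\times\Sigma$, with $\Sigma$ compact and $-\infty\leq t_-<t_+<\infty$. Suppose that $h_t$ is smooth up to $t_+$, that $K\geq0$, and that the volume $V(t)$ of $h_t$ has $V'>0$. Put $a=V^{1/n}$. For a unit vector $\omega$ orthogonal to $\partial_t$, let $\rho(\omega)$ be the forward length of the maximal geodesic $\gamma_\omega$ in $U$. Then
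\begin{equation}\label{comp}
\int_U\int\rho(\omega)\,K(\omega,\omega)\,d\omega\dv\leq b_n\int_{t_-}^{t_+}\rho_a(\tau)\,V'(\tau)\,d\tau ,
\end{equation}
with equality for Robertson-Walker metrics. The right side is finite if $\int_{t_-}^{t_+}a\,dt<\infty$.
\end{theorem}

\begin{proof}
By Eq.\eqref{fluxT}, the left side is $\int_{\mathcal T^+}\rho\,d\mu$. Along a spacelike geodesic, $d^2t/ds^2=-\cosh^2\!\eta\,K(\omega,\omega)\leq0$. So $t$ decreases strictly along $\gamma_\omega$ for $\omega\in\mathcal T^+$, and $|dt/ds|=\sqrt{r^2-1}$ with $r=\cosh\eta$. Let $A_t$ be the set of velocities with which these geodesics cross the slice at time $t$. By (L3) and Lemma \ref{sphere}, $\mu(A_t)\leq b_n(V(t_+)-V(t))$. By Eq.\eqref{fluxSigma}, this bound is the measure of the set $\{r\leq a(t_+)/a(t)\}$ over the same slice. Since $(r^2-1)^{-1/2}$ is decreasing,
\begin{equation}\label{bathtub}
\int_{\mathcal T^+}\rho\,d\mu=\int_{t_-}^{t_+}\!\int_{A_t}\frac{d\mu}{\sqrt{r^2-1}}\,dt\leq nb_n\int_{t_-}^{t_+}V(t)\int_1^{a(t_+)/a(t)}\frac{r^{n-1}dr}{\sqrt{r^2-1}}\,dt .
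\end{equation}
Substitute $r=a(\tau)/a(t)$, so that $nV(t)r^{n-1}dr=V'(\tau)d\tau$, and exchange the integrals. This gives Eq.\eqref{comp}. In the Robertson-Walker case, a geodesic starting at time $\tau$ has $\rho=\rho_a(\tau)$, so equality holds. Finally, the inner integral in Eq.\eqref{bathtub} is at most $(a(t_+)/a(t))^{n-1}$, so the right side is at most $nb_n\,a(t_+)^{n-1}\int a\,dt$.
\end{proof}

\noindent The total weights on the two sides of Eq.\eqref{comp} agree. Thus, among universes that expand in all directions with a given volume history, the Robertson-Walker universe has the largest mean Fermi radius.

\section{Particular Cosmologies}

\noindent In this section we apply the theorems to some known spacetimes, and show that neither the exceptional sets nor the exponents can be disposed of.\\

\noindent\emph{Robertson-Walker Universes and Stable Big Bangs}\\

\noindent For a spatially compact flat model with $a(t)=t^\alpha$, $0<\alpha\leq1$, Eq.\eqref{EC} holds with $\kappa=0$, and $V$ is proportional to $\theta^{-n\alpha}$. Theorems \ref{thmhawking} through \ref{comparison} all apply. The shear vanishes, $\mathcal B$ is empty, and $\mathcal A$ consists of the diameters of the Fermi slices of comoving observers studied in \cite{KR}.\\

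\noindent The perturbed Kasner solutions of \cite{FRS}, in vacuum or with a massless scalar field, obey the strong energy condition. They are foliated by slices with $\theta=1/t$, and the lapse of $t$ tends uniformly to $1$. So $V$ decays as a power of $\theta$, and Theorems \ref{trichotomy}, \ref{thmcrushing} and \ref{crofton} apply.\\

\noindent\emph{An Anisotropic Dust Universe}\\

\noindent The Heckmann-Sch\"ucking metric \cite{HS} on $(0,\infty)\times\mathbb T^3$,
\begin{equation}
ds^2=-dt^2+a_1(t)^2dx^2+t^{4/3}(dy^2+dz^2),\qquad a_1(t)=t^{-1/3}(t+1),
\end{equation}
is a dust solution with volume proportional to $t(t+1)$. It satisfies the hypotheses of Theorems \ref{thmhawking} and \ref{thmcrushing}. A unit spacelike geodesic with conserved momenta $p_i$ obeys
\begin{equation}
\Big(\frac{dt}{ds}\Big)^2=\frac{p_1^2}{a_1(t)^2}+\frac{p_2^2+p_3^2}{t^{4/3}}-1 .
\end{equation}
The function $a_1$ has its minimum at $t=1/2$. If $p_1$ is slightly larger than $a_1(1/2)$ and $p_2,p_3$ are small, the right side is positive at $t=1/2$ and negative at $t=1/4$ and $t=1$. Hence an open set of spacelike geodesics is trapped in a compact slab and is complete. If $\Sigma$ is a slice with $t<1/2$, then $K$ has a negative eigenvalue there, and an open set of geodesics entering $U$ returns to $\Sigma$. So recurrent and returning geodesics occur with positive measure even for ordinary matter.\\

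\noindent\emph{A Spacelike Complete Big Bang}\\

\noindent Once the foliation of Sect. 4 is given, our proofs use Eq.\eqref{EC} only for $Y=u$. For a Robertson-Walker metric and $\kappa=0$, this is the non inflationary condition $\ddot a\leq0$ of \cite{KR}. Under this form of the energy condition, the exponents in Eqs.\eqref{introV} and \eqref{LlogL} are optimal.

\begin{theorem}\label{sharp}
For each $n\geq2$ there is a metric $-dt^2+h_t$ on $(0,\infty)\times\mathbb T^n$, with $h_t$ flat, that has the following properties.
\begin{enumerate}
\item[(a)] $\Ric(\partial_t,\partial_t)\geq0$, and the slices have constant mean curvature $\theta>0$, with $\theta\to\infty$ as $t\to0$.
\item[(b)] $V=(\log\theta)^{-1/2}(\log\log\theta)^{-3/4}$ for large $\theta$. Thus Eq.\eqref{introV} holds with $b=1/2$, and Eq.\eqref{LlogL} holds with $\beta=1$.
\item[(c)] Every spacelike geodesic is complete.
\end{enumerate}
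\end{theorem}

\begin{proof}
We use $y=\log\theta\in\mathbb R$ as a parameter, and primes denote $d/dy$. Choose a smooth function $V(y)>0$, equal to $y^{-1/2}(\log y)^{-3/4}$ for large $y$, such that $w=-V'/V$ satisfies $0<w\leq1$ everywhere and $w=1$ for $y\leq0$. For large $y$,
\begin{equation}
w=\frac1{2y}+\frac3{4y\log y}.
\end{equation}
Define $t(y)=\int_y^\infty w(z)e^{-z}dz$, a decreasing diffeomorphism of $\mathbb R$ onto $(0,\infty)$. Let $0\leq\chi\leq1$ be a smooth function that equals $1$ for large $y$, and is supported where the formulas above hold and $w\leq1/16$. Define $Q\geq1$ and $\varphi$ by $Q=1$, $\varphi=0$ for $y\leq0$, and
\begin{equation}\label{Qphi}
\frac{Q'}Q=\frac\chi n\Big(w+\frac1{4y\log y}\Big),\qquad\varphi'=\frac{\chi\sqrt w}{2Q^n}.
\end{equation}
On $\mathbb T^n=\mathbb R^n/\mathbb Z^n$, with Euclidean metric $\delta$, put
\begin{equation}
h=V^{2/n}\Big(Q^2(\delta-\nu\otimes\nu)+Q^{-2(n-1)}\nu\otimes\nu\Big),\qquad\nu=(\cos\varphi,\sin\varphi,0,\dots,0).
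\end{equation}

The volume of $h$ is $V$. Since $\partial_t=-(e^y/w)\partial_y$, the mean curvature is $e^y$. The Raychaudhuri equation gives
\begin{equation}
\Ric(\partial_t,\partial_t)=-\partial_t\theta-|K|^2=\frac{e^{2y}}{w^2}\Big(w-\frac14|h'|_h^2\Big),
\end{equation}
and a calculation in an orthonormal frame adapted to $\nu$ gives
\begin{equation}
\frac14|h'|_h^2=\frac{w^2}n+n(n-1)\Big(\frac{Q'}Q\Big)^2+\frac{\varphi'^2}2\big(Q^n-Q^{-n}\big)^2 .
\end{equation}
The three terms are at most $w/2$, $4\chi^2w^2\leq w/4$, and $w/8$. This proves (a). For (b), the integral in Eq.\eqref{LlogL} with $\beta=1$ converges together with $\int^\infty yV^2w\,dy$, whose integrand is $O(y^{-1}(\log y)^{-3/2})$.

For large $y$, Eq.\eqref{Qphi} shows that $VQ^n$ is a constant multiple of $(\log y)^{1/4}$, and that $\varphi'$ is comparable to $1/(y\log y)$. Hence both $V^{1/n}Q$ and $\varphi$ tend to infinity as $y\to\infty$. A unit spacelike geodesic has a constant momentum covector $p$, and $(dt/ds)^2=|p|_h^2-1$. Because $\varphi\to\infty$, there are arbitrarily large $y$ at which $p\cdot\nu=0$. At these values, $|p|_h=|p|_\delta/(V^{1/n}Q)$ tends to zero. Also $|p|_h\to0$ as $y\to-\infty$, where $h=V^{2/n}\delta$ and $V\to\infty$. The geodesic cannot reach a slice on which $|p|_h<1$, so it is confined to a compact slab. Its velocity is bounded there, and it is therefore complete.
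\end{proof}

\section{Conclusions}

\noindent The finite extent of space found in \cite{KR} does not depend on homogeneity or isotropy. By Theorems \ref{thmhawking} and \ref{thmcrushing}, a singularity that satisfies an energy condition, and at which volume collapses at a modest logarithmic rate, is at finite distance along almost all sufficiently boosted spacelike geodesics, in the sense of Definition \ref{def}. What is lost with symmetry is the word ``every.'' Shear can reflect or trap a spacelike geodesic, but the Raychaudhuri equation limits the measure of the geodesics affected.\\

\noindent Theorem \ref{crofton} gives the expansion of space a meaning in terms of Fermi simultaneity. Up to the factor $b_n$, the volume of a slice is the measure of the finite Fermi diameters in its past, less the measure of the geodesics reflected back to it. This net count increases with time, and the mean length of the diameters is bounded by a universal multiple of the Hubble radius.\\

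\noindent One question is left open. Does the strong energy condition, imposed in all timelike directions, imply spacelike incompleteness under Hawking's hypotheses alone? By Theorem \ref{sharp}, a proof would have to use the energy condition away from the normal direction. By Theorem \ref{thmcrushing}, a counterexample with a crushing singularity could not satisfy Eq.\eqref{introV} for any $b>1/2$.

\end{document}
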